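\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Nonlinear differential equations of arbitrary order\\ with Weierstrass solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kudryashov posed the problem of finding the nonlinear ordinary differential equations of polynomial class that have solutions expressed via the Weierstrass function. He listed such equations up to the fourth order and gave one of the fifth. We treat every order $N$, for solutions with one pole of any order $p\ge2$ per period. For a general solution we find the exact number of independent equations of each order. The least order is $p-2+\lceil2\sqrt{p-1}\,\rceil$, and every smaller value down to $p$ is attained by special solutions. For $N\ge4p-2$ the count holds for all solutions, and the equations having such a solution fill a dense subset of an irreducible variety of codimension $N-2$. In the lowest order $N=p$, every lattice carries exactly $\binom{2p-2}{p-2}$ normalized solutions, counted with multiplicity, for a set of $p$ of lower density at least $1/6$.
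\end{abstract}

\section{Introduction}

Exact solutions of nonlinear differential equations can be studied in two directions. In the direct problem the equation is given and its solutions are sought. In the inverse problem the form of the solution is given and the equations are sought.

Travelling waves $u(x,t)=y(z)$, $z=x-C_0t$, of a polynomial evolution equation with constant coefficients satisfy an autonomous ordinary differential equation (ODE) $E[y]=0$. We study the inverse problem for the solutions
\begin{equation}\label{sol}
y=\alpha A(D)R+\beta,\qquad R=\wp(z,g_2,g_3),\qquad D=\frac d{dz},
\end{equation}
where $\alpha\ne0$ and $A$ is a monic polynomial of degree $m=p-2$. By Hermite's decomposition these are all the elliptic functions whose only pole in a period parallelogram is a pole of order $p\ge2$ at $z=0$. We call $p$ the degree of singularity.

The problem was posed by Kudryashov \cite{K1}, following his treatment of the Riccati case \cite{K2}. He works in the \emph{polynomial class}
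\begin{equation}\label{class}
a\,y^{(N)}+F(y,y_z,\dots,y^{(N-1)})=0,
\end{equation}
in which no monomial is more singular than $y^{(N)}$. He finds equations with $N\le4$ and one with $N=5$. All his solutions with $p\ge2$ have the form \eqref{sol}.

Later work has mostly concerned the direct problem. For wide classes of equations the meromorphic solutions with poles are elliptic or degenerate elliptic \cite{E,ELN}. There are algorithms that find the elliptic solutions of a given equation \cite{MC,DK1,CMNW}, and they and related methods have been applied to individual equations of higher order \cite{DK2,MH}. To our knowledge the inverse problem has not been treated for arbitrary $N$ and $p$.

To state the results, give $y^{(j)}$ the weight $p+j$. Let $\cP_N$ be the complex span of the monomials of weight at most $N+p$, including $1$. This is the space of left sides of \eqref{class}. Its dimension $M=M(N,p)$ is the total number of partitions of $0,1,\dots,N+p$ into parts not less than $p$. Put
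\[
\cE_N(y)=\{E\in\cP_N:\ E[y]=0\}.
\]
The \emph{least order} $N(y)$ of $y$ in the polynomial class is the least $N$ with $\cE_N(y)\neq0$. We have $N(y)\ge p$, since for $N<p$ there are no nonlinear monomials.

Our first aim is to find the equations of a general solution. For every lattice and general $A$ we prove
\begin{equation}\label{main}
\dim\cE_N(y)=\max(0,\,M-N-p),\qquad N(y)=N_*:=p-2+\lceil2\sqrt{p-1}\,\rceil .
\end{equation}
Our second aim is to describe special solutions. We show that $N(y)$ takes exactly the values $p,p+1,\dots,N_*$, and that in high order no solution is exceptional. We also count the solutions with $N(y)=p$ for a positive proportion of all $p$.

Section 2 reduces the problem to the divisibility of polynomials. Formulas \eqref{main} are proved in section 3. Equations of order below $N_*$ are constructed in section 4, and equations of high order are described in section 5. Section 6 deals with the order $N=p$.

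\section{Method applied}

The function $R$ satisfies
\begin{equation}\label{W}
R_z^2=4R^3-g_2R-g_3 .
\end{equation}
We allow $\Delta=g_2^3-27g_3^2$ to vanish unless the contrary is stated. Let $\cL_n$ be the space of polynomials in $R,R_z$ with a pole of order at most $n$ at $z=0$. It has dimension $n$ and the basis $1,R,DR,\dots,D^{n-2}R$. Affine changes of $y$ preserve $\cP_N$, so we normalize $\alpha=1$, $\beta=0$.

We encode a quadratic expression $\sum_{i+j\le k}c_{ij}y^{(i)}y^{(j)}$, with $c_{ij}=c_{ji}$, by its symbol
\[
Q=\sum c_{ij}\lambda^{i+j}\sigma^i(1-\sigma)^j=\sum_{e=0}^k\lambda^eQ_e(\xi),
\qquad \xi=\sigma(1-\sigma),
\]
and denote the expression by $Q[y]$. The $Q_e$ are arbitrary polynomials with $\deg Q_e\le e/2$. The symbols therefore form a space $V_k$ of dimension
\[
\nu_k=\lfloor(k+2)^2/4\rfloor .
\]
The symbol $Q=1$ corresponds to $y^2$. For any polynomial $A$ define the polynomial $T_Q[A](\lambda)$ by
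\begin{equation}\label{T}
Q[A(D)R]=T_Q[A](D)R+\mathrm{const}.
\end{equation}
It is linear in $Q$, quadratic in $A$ and polynomial in $g_2,g_3$. We also use the linear functionals
\[
\mu_{e,l}(Q)=\int_0^1\xi^{\,l}Q_e(\xi)\,d\sigma .
\]

\begin{theorem}\label{T2}
Let $A$ be monic of degree $n$ and let $Q\in V_k$.

(a) The function $y=A(D)R$ satisfies an equation $Q[y]=L(D)y+C$ if and only if $A$ divides $T_Q[A]$. In that case $L=T_Q[A]/A$.

(b) The degree of $T_Q[A]$ is at most $2n+2+k$, and the coefficient of $\lambda^{2n+2+k}$ is $\mu_{k,n+1}(Q)$.

(c) Let $A=(\lambda-r)P$ and let $s$ be the sum of the roots of $P$. As $r\to\infty$,
\begin{equation}\label{asym}
r^{-2n-2}\,T_Q[A](r)=\sum_{e=0}^kr^e\Big(\mu_{e,n+1}(Q)-\frac sr\,\mu_{e,n}(Q)+O\big(|r|^{-2}\|Q_e\|\big)\Big),
\end{equation}
uniformly for bounded $P$.
\end{theorem}

\begin{proof}
Part (a) follows from the linear independence of $1,R,DR,\dots$

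If $g_2=g_3=0$, then $R=z^{-2}$ and
\[
D^iA(D)R=\int_0^\infty e^{-zu}\,u\,(-u)^iA(-u)\,du\qquad(\operatorname{Re}z>0).
\]
The convolution theorem gives
\begin{equation}\label{conv}
T_Q[A](\lambda)=\lambda^2\int_0^1\xi\,Q(\lambda,\xi)\,A(\lambda\sigma)\,A(\lambda-\lambda\sigma)\,d\sigma .
\end{equation}
This yields (b). It also yields (c), because
\[
A(r\sigma)A(r-r\sigma)=r^{2n}\big(\xi^n-sr^{-1}\xi^{n-1}+O(r^{-2})\big).
\]

In general, give weight $1$ to $\lambda$ and to the roots of $A$, and weights $4,6$ to $g_2,g_3$. Rescaling $z$ shows that the contribution of $Q_e$ to $T_Q[A]$ is homogeneous of weight $2n+2+e$. Its terms containing $g_2$ or $g_3$ have degree at most $2n-2+e$ in $\lambda$ and $r$ together. They affect neither (b) nor (c).
\end{proof}

The method has four steps. \emph{First} we choose the solution $y=A(D)R$. \emph{Second} we choose the order $N=p+k$. \emph{Third} we eliminate the linear terms. The quotient of $\cL_{N+p}$ by the span of $1,y,\dots,y^{(N)}$ is the $m$-dimensional space $\C[\lambda]/(A)$, and the quadratic terms define a linear map
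\[
\Phi_k:V_k\to\C[\lambda]/(A),\qquad Q\mapsto T_Q[A]\bmod A .
\]
\emph{Fourth} we find the rank of this map and use the following facts.
\begin{enumerate}
\item[(i)] If $\Phi_k$ is onto, then so is the substitution map $\cP_N\to\cL_{N+p}$, and $\dim\cE_N(y)=M-N-p$.
\item[(ii)] If $k<p$, then $\cP_N$ has no monomials of degree above two, and $\cE_N(y)\cong\ker\Phi_k$.
\item[(iii)] Each $Q\in\ker\Phi_k$ gives an equation in $\cE_N(y)$ by Theorem \ref{T2}(a). It contains $y^{(N)}$ exactly when $\mu_{k,m+1}(Q)\neq0$.
\end{enumerate}

\section{Nonlinear ODEs with general solutions of the $p$th degree singularity}

We compute the rank of $\Phi_k$ by sending the roots of $A$ to infinity at different rates. Degeneration is a standard way to prove maximal rank statements in algebraic geometry; compare \cite{JP}. Here the limit is governed by the classical positivity of moment determinants.

\begin{lemma}\label{L1}
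Let $0\le l_1<\dots<l_h$. The functionals $\mu_{e,l_1},\dots,\mu_{e,l_h}$ are independent on the polynomials $Q_e$ of degree less than $h$. They remain independent if the last one is replaced by a nonempty sum of functionals $\mu_{e,l}$ with $l\ge l_h$.
\end{lemma}

\begin{proof}
By Andr\'eief's identity,
\[
\det\Big(\int_0^1\xi^{\,l_i+j-1}d\sigma\Big)
=\frac1{h!}\int_{[0,1]^h}\det(\xi_j^{\,l_i})\det(\xi_j^{\,i-1})\,d\sigma_1\cdots d\sigma_h .
\]
For distinct positive $\xi_j$ the two generalized Vandermonde determinants are nonzero and have the same sign. The left side is therefore positive. In the second statement the determinant is a sum of such positive numbers.
\end{proof}

Order the monomials $\lambda^e\xi^j$, $0\le j\le e/2$, first by $e$ and then by $j$, and number them from zero. Their degrees in $\lambda$ are
\[
e_0,e_1,e_2,\ldots=0,1,2,2,3,3,4,4,4,\ldots
\]
Let $W_c$ be the span of the monomials numbered $0,\dots,c$. Thus $W_{\nu_k-1}=V_k$.

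We say that a statement holds \emph{for separated roots} if it holds whenever $|r_1|$ is large enough, $|r_2|$ is large enough in terms of $r_1$, and so on. Any finite number of such statements hold simultaneously.

\begin{lemma}\label{L2}
Fix $g_2,g_3$, integers $b,c\ge0$, a number $\varepsilon>0$ and a compact set $\mathcal B$ of monic polynomials of degree $b$. Put $k=e_c$ and $A=B\prod_{i=1}^c(\lambda-r_i)$. For separated roots the following holds for all $B\in\mathcal B$.

(a) The solutions $Q\in W_c$ of the equations $T_Q[A](r_i)=0$, $1\le i\le c$, form a line. It is spanned by a symbol $Q$ with $Q_0=1$ and $\|Q-1\|<\varepsilon$.

(b) This symbol satisfies $\mu_{k,b+c+1}(Q)\ne0$.
\end{lemma}

\begin{proof}
All limits below are uniform on $\mathcal B$. Let $A_n=B\prod_{i\le n}(\lambda-r_i)$, let $s_n$ be the sum of its roots, and put
\[
\ell_i^{(n)}(Q)=T_Q[A_n](r_i),\qquad \theta_i=\mu_{e_i,\,b+i+1}.
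\]
By Lemma \ref{L1}, the $\theta_i$ with $e_i=e$ and $i\le c$ are coordinates on the component $Q_e$ of $W_c$. Hence the space
\[
U_n=\{Q\in W_c:\ \theta_i(Q)=0\text{ for }n<i\le c\}
\]
has dimension $n+1$, and on it $Q_e=0$ for $e>e_n$. Let $K_n$ be the common kernel of $\ell_1^{(n)},\dots,\ell_n^{(n)}$ in $U_n$. Then $K_0=\C\cdot1$, and $K_c$ is the solution space in (a).

(a) Let $r_n\to\infty$ with the earlier roots fixed. Since $T_Q[A]$ is quadratic in $A$, and by \eqref{asym}, we have on $U_n$
\[
r_n^{-2}\ell_i^{(n)}\to\ell_i^{(n-1)}\quad(i<n),\qquad
r_n^{-2(b+n)-2-e_n}\,\ell_n^{(n)}\to\theta_n .
\]
The common kernel of the limits is $K_{n-1}$. If it is a line, the limits are independent. Then $K_n$ is a line for large $r_n$ and tends to $K_{n-1}$. Induction proves (a). It also shows that the generators $Q^{(n)}$ of $K_n$ with $Q^{(n)}_0=1$ satisfy $Q^{(n)}\to Q^{(n-1)}$ as $r_n\to\infty$.

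(b) The case $c=0$ is clear, so let $c\ge1$ and hence $k\ge1$. Let $n_1\le n_2$ be the first and last indices $n$ with $e_n=k-1$.

We first show that $Q^{(n_1)}_{k-1}\ne0$. For $k=1$ this is the normalization. Let $k\ge2$ and suppose that the component vanishes. Then $Q^{(n_1)}\in W_{n_1-1}$. Fix a large $r_1$ and apply (a) to $A_1$ in place of $B$ and to the roots $r_2,\dots,r_{n_1}$. For separated roots $Q^{(n_1)}$ is then as close to $1$ as we wish. So the quantity
\[
(r_2\cdots r_{n_1})^{-2}\,\ell_1^{(n_1)}(Q^{(n_1)})=0
\]
is as close as we wish to $T_1[A_1](r_1)$. This is impossible, because $T_1[A_1](r_1)\neq0$ by \eqref{asym}.

Next put $\kappa=\sum_{i=n_2+1}^c\mu_{k-1,\,b+i+1}$. By Lemma \ref{L1}, $\kappa$ and the $\theta_i$ with $n_1<i\le n_2$ are coordinates on the component $Q_{k-1}$. These $\theta_i$ vanish on $Q^{(n_1)}$, so $\kappa(Q^{(n_1)})\ne0$. By the convergence in (a), $\kappa(Q^{(n_2)})\ne0$ for separated roots.

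Finally, for $n_2\le n<c$ put
\[
\kappa_n=\sum_{i=n+1}^c\mu_{k-1,\,b+i+1}-s_n\,\mu_{k,\,b+n+1}.
\]
Since $Q_k^{(n_2)}=0$, we have $\kappa_{n_2}(Q^{(n_2)})=\kappa(Q^{(n_2)})\ne0$. For $n>n_2$, the equation $\ell_n^{(n)}(Q^{(n)})=0$ and \eqref{asym} give
\begin{equation}\label{next}
r_n\,\mu_{k,\,b+n+1}(Q^{(n)})\to\big(s_{n-1}\mu_{k,\,b+n}-\mu_{k-1,\,b+n+1}\big)(Q^{(n-1)})
\end{equation}
as $r_n\to\infty$. Because $s_n/r_n\to1$, it follows that $\kappa_n(Q^{(n)})\to\kappa_{n-1}(Q^{(n-1)})$ for $n_2<n<c$. Thus $\kappa_{c-1}(Q^{(c-1)})\ne0$ for separated roots. For $n=c$ the limit in \eqref{next} is $-\kappa_{c-1}(Q^{(c-1)})$, which proves (b).
\end{proof}

Let $k_*=N_*-p$. This is the least $k$ with $\nu_k\ge m+1$, so $k_*=e_m$. If $k<k_*$, then $k+1\le\nu_k\le m$, and fact (ii) applies.

\begin{theorem}\label{T3}
Let $p\ge2$ and let $g_2,g_3$ be arbitrary. Every function \eqref{sol} has $N(y)\le N_*$. For all $A$ outside a proper algebraic subset of $\C^m$,
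\[
\dim\cE_N(y)=\max(0,\,M(N,p)-N-p)\qquad\text{for all }N\ge p,
\]
and $N(y)=N_*$. For these $A$ and each $N\ge N_*$, the function $y$ satisfies an equation \eqref{class} with $a=1$ and quadratic nonlinearity.
\end{theorem}

\begin{proof}
The first statement follows from $\nu_{k_*}>m$. The matrix of $\Phi_k$ is polynomial in the coefficients of $A$. It is therefore enough to verify each rank condition for one $A$.

Let $k<k_*$. Put $c=\nu_k-1$ and $b=m-c\ge1$. By \eqref{asym} there is a monic $B$ of degree $b$ that does not divide $T_1[B]$. Take $A$ and $Q$ from Lemma \ref{L2}. Every element of $\ker\Phi_k$ is a multiple of $Q$. The polynomial $(r_1\cdots r_c)^{-2}T_Q[A]$ can be made arbitrarily close to $T_1[B]$, and then it is not divisible by $B$. Hence $\Phi_k$ is injective and $\cE_{p+k}(y)=0$. In this range $M=N+2+\nu_k$, so $M-N-p=\nu_k-m\le0$.

Now apply Lemma \ref{L2} with $b=0$ and $c=m$. By (a), the values of $T_Q[A]$ at the $m$ distinct roots of $A$ are independent functionals on $W_m\subset V_{k_*}$. So $\Phi_k$ is onto for all $k\ge k_*$, and (i) gives the dimension. By (b) and (iii) there is a quadratic equation containing $y^{(N_*)}$. Its derivatives supply the higher orders.
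\end{proof}

The first values of the least order are
\[
\begin{array}{c|ccccccccc}
p&2&3&4&5&6&7&8&9&10\\ \hline
N_*&2&4&6&7&9&10&12&13&14
\end{array}
\]
For comparison, applying $A(D)$ to \eqref{T} gives the evident equation
\begin{equation}\label{evident}
A(D)(y^2)=T_1[A](D)y+C
\end{equation}
of order $2p-2$. Its order is not the least one for any $p\ge5$.

\emph{Second degree singularity.} For $p=2$ the theorem gives two independent equations when $N=3$ and five when $N=4$. These are the families in section 4 of \cite{K1}.

\emph{Third degree singularity.} For $y=R_z+aR$, equation \eqref{W} gives
\begin{equation}\label{p3}
y^2=\Big(\frac{D^4}{30}+\frac{aD^3}6+\frac{a^2D^2}6-\frac{2g_2}5\Big)R+\frac{a^2g_2}{12}-\frac{3g_3}5 .
\end{equation}
Equation \eqref{evident} becomes
\[
y_{zzzz}+5ay_{zzz}+5a^2y_{zz}-60yy_z-30ay^2-12g_2y+\tfrac52a^3g_2-18ag_3=0 .
\]
After rescaling this is equation (5.27) of \cite{K1}, without the relation between $a$ and $g_2$ imposed there.

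\section{Nonlinear ODEs of lower order with special solutions}

We now construct solutions with $N(y)<N_*$. We start from a solution of a quadratic equation of the lowest order and add large roots to its polynomial. For monic $B$ of degree $b$ put
\[
G(B)=T_1[B]\bmod B .
\]
This is a polynomial map $\C^b\to\C^b$. A zero is called simple if the Jacobian does not vanish there.

\begin{lemma}\label{L3}
Let $b\ge1$ and $\Delta\ne0$. For all but finitely many values of $g_2^3/\Delta$, the map $G$ has a simple zero.
\end{lemma}

\begin{proof}
Consider first the degenerate case $g_2=1/12$, $g_3=-1/216$. With $w=e^z$ we have $R=\frac1{12}+w/(1-w)^2$, and
\[
v=B(D)R-\frac{B(0)}{12}=\sum_{l\ge1}lB(l)w^l .
\]
Write $v^2=S(D)R+\mathrm{const}$. Then $S\equiv T_1[B]\pmod B$, and
\begin{equation}\label{disc}
lS(l)=\sum_{i=1}^{l-1}i(l-i)B(i)B(l-i),\qquad l=1,2,\dots
\end{equation}
Take $B=\prod_{i=1}^b(\lambda-i)$. Then $v=(b+1)!\,w^{b+1}(1-w)^{-b-2}$, so
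\[
lS(l)=(b+1)!^2\binom{l+1}{2b+3}.
\]
Thus $1,\dots,b$ are simple roots of $S$, and $G(B)=0$.

Use the roots $\rho_l$ of $B$, close to $l$, as local coordinates. The equations become $S(\rho_l)=0$ for $1\le l\le b$. For $l\le b$ both factors $B(i)$ and $B(l-i)$ in \eqref{disc} vanish at our point, so the first variation of $S(l)$ is zero. The Jacobian matrix is therefore diagonal, with entries $S'(l)\ne0$.

The set of $(g_2,g_3)$ for which $G$ has a simple zero is constructible. By the implicit function theorem it contains a nonempty open set. Its complement therefore has dimension at most one. The complement is invariant under $(g_2,g_3)\mapsto(\tau^4g_2,\tau^6g_3)$, so it consists of finitely many orbits.
\end{proof}

\begin{theorem}\label{T4}
Let $p\le N<N_*$ and $\Delta\neq0$. For all but finitely many values of $g_2^3/\Delta$, the algebraic set $\{A\in\C^m:\ N(y)\le N\}$ has a component of dimension exactly
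\[
\lfloor(N-p+2)^2/4\rfloor-1 .
\]
On a nonempty open subset of this component $N(y)=N$, and $\cE_N(y)$ is spanned by one equation, which contains $y^{(N)}$.
\end{theorem}

\begin{proof}
Put $k=N-p$, $c=\nu_k-1$ and $b=m-c\ge1$. Let $\mathcal B$ be a closed ball centred at a simple zero of $G$. Take separated roots $r=(r_1,\dots,r_c)$ and the symbol $Q=Q(B,r)$ from Lemma \ref{L2}. The holomorphic map
\[
G_r(B)=(r_1\cdots r_c)^{-2}\,T_{Q(B,r)}[A]\bmod B
\]
can be made arbitrarily close to $G$ on $\mathcal B$. By the Cauchy estimates the derivatives are also close on a smaller ball. Hence $G_r$ has a simple zero $B'$ in the interior of $\mathcal B$.

The $r_i$ are distinct and are not roots of $B'$. So $(B,r)$ are local coordinates for $A$ near this point. The one-dimensionality in Lemma \ref{L2}(a) and the inequality in (b) persist in a neighbourhood. There $\ker\Phi_k\ne0$ if and only if $G_r(B)=0$, and in that case the kernel is spanned by $Q(B,r)$. By the implicit function theorem this condition defines a manifold of dimension $c$. Facts (ii) and (iii) give the remaining statements.
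\end{proof}

Together with Theorem \ref{T3}, this shows that the least orders of the functions \eqref{sol} are exactly the integers from $p$ to $N_*$.

\section{Nonlinear ODEs of high order}

In high order we can dispense with all genericity assumptions.

\begin{theorem}\label{T5}
Let $\Delta\ne0$ and $N\ge4p-3$. For every function \eqref{sol}, the substitution map $\cP_N\to\cL_{N+p}$ is onto. Hence $\dim\cE_N(y)=M-N-p$.
\end{theorem}

\begin{proof}
For $p=2$ the linear terms suffice, so let $m\ge1$. Write $yy^{(j)}=S_j(D)R+\mathrm{const}$. We claim that $A,S_0,\dots,S_{2p}$ have no common root.

Suppose that $\rho$ is one. Let $\varphi$ be the entire function with $\varphi'=1-\rho\varphi$ and $\varphi(0)=0$. All residues are taken at $z=0$. We have
\[
\Res(\varphi D^jR)=(-1)^j\varphi^{(j+1)}(0)=\rho^j .
\]
Therefore $\Res(\varphi y)=0$, and $\Res(\varphi yy^{(j)})=0$ for $0\le j\le2p$.

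By the first equality there is $G_0\in\cL_{p-1}$ such that $\psi=\varphi y-G_0$ is holomorphic at $0$. Polynomials in $R,R_z$ have zero residue, so
\[
0=\Res(\psi y^{(j)})=(-1)^j\big(D^{j+1}A(-D)\psi\big)(0),\qquad0\le j\le2p .
\]
Thus $H=DA(-D)\psi$ is $O(z^{2p+1})$.

From $D(\varphi f)=\varphi\,(D-\rho)f+f$ we get $H=\varphi G_1+G_2$, where $G_1$ and $G_2$ are polynomials in $R,R_z$. Here $G_1=(D-\rho)A(\rho-D)y$ has a pole of order exactly $2p-1$. Consequently $H/G_1=O(z^{4p})$, and
\[
G_1^2\,(D+\rho)\frac H{G_1}=G_1^2+G_1G_2'-G_1'G_2+\rho G_1G_2
\]
is $O(z)$. The right side is a polynomial in $R,R_z$, so it vanishes identically. Then $H/G_1$ is a multiple of $e^{-\rho z}$ that vanishes at $0$, and so $H=0$. This makes the nonconstant entire function $\varphi=-G_2/G_1$ elliptic. The contradiction proves the claim.

Some linear combination $S$ of $S_0,\dots,S_{2p}$ is therefore coprime to $A$. The polynomials $S,\lambda S,\dots,\lambda^{m-1}S$ span $\C[\lambda]/(A)$. They come from the corresponding combination of the $yy^{(j)}$ and its first $m-1$ derivatives. Hence $\Phi_k$ is onto for $k\ge2p+m-1=3p-3$.
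\end{proof}

We can now say how many conditions an equation must satisfy in order to have a solution of the required form.

\begin{theorem}\label{T6}
Let $N\ge4p-2$. In the affine space of equations \eqref{class} with $a=1$, consider those having a solution \eqref{sol} with $\Delta\ne0$. Their closure is an irreducible variety of codimension exactly $N-2$.
\end{theorem}

\begin{proof}
The monomials of $\cP_N$ other than $y^{(N)}$ include those of $\cP_{N-1}$ and also $yy^{(N-p)}$. By Theorem \ref{T5} their values span $\cL_{N+p}$ for every $y$. So the equations with $a=1$ solved by $y$ form an affine space of dimension $M-1-N-p$.

The parameters $(\alpha,\beta,A,g_2,g_3)$ with $\alpha\Delta\neq0$ form an irreducible variety of dimension $p+2$. The pairs $(y,E)$ form an affine bundle over it, which is irreducible of dimension $(M-1)-(N-2)$. It remains to find an isolated point in one fibre of the projection $(y,E)\mapsto E$.

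Fix a pair $(y,E)$ and write $y=\sum_{j\ge0}c_jz^{j-p}$. Since $N\ge2p+2$, we may form
\[
F=y^{(N-2p-2)}\big(p\,yy_{zz}-(p+1)y_z^2\big).
\]
This expression has weight $N+p$ and vanishes on $c_0z^{-p}$. Its linearization there sends $z^{j-p}$ to $\gamma\,j(j+1)z^{j-N-p}$, with $\gamma\ne0$ independent of $j$.

We have $F[y]\in\cL_{N+p-1}$. By Theorem \ref{T5} there is $F_1\in\cP_{N-1}$ with $F_1[y]=F[y]$. Then $y$ solves $E_\tau=E+\tau(F-F_1)$ for every $\tau$. In the recurrence for the Laurent coefficients given by $E_\tau$, the coefficient $c_j$ has the factor
\[
\chi(j)+\tau\gamma j(j+1),
\]
where $\chi$ is the indicial polynomial of $E$. For $\tau$ outside a countable set this factor is nonzero for all $j\ge1$. Then $c_0$ determines the series.

The leading coefficient of any solution \eqref{sol} of $E_\tau$ satisfies a fixed polynomial equation. This equation is nontrivial, because its linear term comes from $y^{(N)}$ alone. All nearby solutions therefore have the same $c_0$ and coincide with $y$. The function $y$ determines its lattice of poles and the other parameters. So $(y,E_\tau)$ is isolated in its fibre.
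\end{proof}

\section{Nonlinear ODEs of the lowest order}

For $N=p$ the equations have the form
\begin{equation}\label{low}
y^2=L(D)y+C,\qquad\deg L=p .
\end{equation}
They describe the travelling waves of
\[
u_t+uu_x+\sum_{j=1}^p\gamma_j\,\partial_x^{\,j+1}u=0 .
\]
This family contains the Kuramoto--Sivashinsky, Kawahara and Nikolaevskiy equations, for $p=3,4,5$. The normalized solutions $y=A(D)R$ correspond to the zeros of the system
\begin{equation}\label{sys}
T_1[A]\bmod A=0
\end{equation}
of $m$ equations in $m$ unknowns. For $p=3$, formula \eqref{p3} reduces it to $a^4=12g_2$. This gives the four solutions in section 5 of \cite{K1}.

\begin{theorem}\label{T7}
There is a set of integers $p$ of lower density at least $1/6$ with the following property. For all $g_2,g_3$ the system \eqref{sys} has exactly $\binom{2p-2}{p-2}$ solutions, counted with multiplicity.
\end{theorem}

We borrow two devices from work on the Casas-Alvero conjecture: reduction of a weighted homogeneous system modulo a prime \cite{BLSW}, and the use of a Macaulay matrix to bound the bad primes \cite{SS}. Here a prime slightly below $2p-1$ reduces \eqref{sys} to a small system independent of $p$, which we settle $2$-adically.

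We also need two results on primes. Let $\mathfrak S(j)=0$ for odd $j$, and for even $j$ let
\[
\mathfrak S(j)=2\prod_{q>2}\Big(1-\frac1{(q-1)^2}\Big)\prod_{q\mid j,\ q>2}\frac{q-1}{q-2},
\]
with products over primes. The number of primes $q\le X$ with $q+j$ prime is at most $(4+o(1))\mathfrak S(j)X/\log^2X$, uniformly in even $j>0$ \cite[Theorem 3.11]{HR}. Also $\sum_{j\le H}(H-j)\mathfrak S(j)\sim H^2/2$ as $H\to\infty$ \cite{G}.

\begin{proof}
\emph{Step 1: the homogeneous system.} The unknowns of \eqref{sys} have weights $1,\dots,m$, and the equations have weights $m+3,\dots,2m+2$. Their leading forms are obtained by setting $g_2=g_3=0$. Call $p$ \emph{good} if the only common zero of these forms is $A=\lambda^m$. For good $p$, the weighted B\'ezout theorem gives
\[
\frac{(m+3)\cdots(2m+2)}{m!}=\binom{2p-2}{p-2}
\]
solutions for all $g_2,g_3$.

Write $[s]_i=s(s-1)\cdots(s-i+1)$ and
\[
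A=\sum_{i=0}^mf_i\,[p-1]_i\,\lambda^{m-i},\qquad f_0=1,\qquad F_l=\sum_{i+j=l}f_if_j .
\]
For $g_2=g_3=0$, formula \eqref{conv} and the beta integral give
\begin{equation}\label{hom}
\frac{(2p-1)!}{(p-1)!^2}\,T_1[A]=\sum_lF_l\,[2p-1]_l\,\lambda^{2p-2-l}.
\end{equation}

\emph{Step 2: reduction modulo a prime.} Suppose that $p$ is not good and that $q=2p-1-h>p$ is prime, where $h\ge0$ is even. There is a solution $A\ne\lambda^m$ with algebraic coefficients. Fix a valuation of $\overline{\mathbb Q}$ above $q$. By a rescaling $f_i\mapsto\tau^if_i$ we make all the $f_i$ integral and at least one with $i\ge1$ a unit. Let $d\geq1$ be the largest index of a unit.

Now $A$ divides the monic integral polynomial \eqref{hom}, and divisibility survives reduction. The numbers $[p-1]_i$, $i\le m$, are units. So $A$ reduces to $\lambda^{m-d}$ times a polynomial of degree $d$ with nonzero constant term. Moreover,
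\[
[p-1]_i\equiv\Big[\frac{h-1}2\Big]_i,\qquad[2p-1]_l\equiv[h]_l\pmod q,
\]
and $[h]_l=0$ for $l>h$. Removing powers of $\lambda$, we find that $d\le h$ and that the identity
\begin{equation}\label{small}
\Big(\sum_{i=0}^df_i\Big[\frac{h-1}2\Big]_i\lambda^{d-i}\Big)\Big(\sum_{i=0}^{h-d}v_i\lambda^{h-d-i}\Big)
=\sum_{l=0}^hF_l\,[h]_l\,\lambda^{h-l}
\end{equation}
has a solution over $\overline{\mathbb F}_q$ with $f_d\ne0$. Here $f_0=v_0=1$ and $f_i=0$ for $i>d$.

\emph{Step 3: the small system in characteristic zero.} Identity \eqref{small} is a system of $h$ homogeneous equations of weights $1,\dots,h$. Its $h$ unknowns $f_i,v_i$, $i\ge1$, have weights $i$. We claim that over $\overline{\mathbb Q}$ it has only the zero solution.

If all the unknown $f_i$ vanish, then so do the $v_i$. Otherwise fix a valuation above $2$, normalized by $\operatorname{ord}2=1$. Rescale so that all $f_i$ are integral and some $f_j$ with $j\ge1$ is a unit. The right side of \eqref{small} is then monic and integral, so its monic factors are integral. But $h-1$ is odd, so the coefficient $f_j[(h-1)/2]_j$ has valuation $-j$. This contradiction proves the claim.

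\emph{Step 4: few primes are exceptional.} By Step 3 the equations \eqref{small} form a regular sequence over $\mathbb Q$. The Hilbert series of the quotient ring is
\[
\frac{\prod_{l=1}^h(1-\tau^l)}{\prod_{i=1}^d(1-\tau^i)\prod_{i=1}^{h-d}(1-\tau^i)},
\]
a polynomial of degree $d(h-d)$. Hence the ideal contains all monomials of weight
\[
\omega=d(h-d+1)\le(h+1)^2/4 .
\]
An integer $n$ has at most $e^{\pi\sqrt{2n/3}}$ partitions. The number $\Pi$ of these monomials therefore satisfies
\[
\Pi\le(\omega+1)e^{2\pi\sqrt{\omega/3}}\le(\omega+1)e^{\pi(h+1)/\sqrt3}.
\]

After multiplication by $2^h$, the equations have integer coefficients of modulus at most $3(2h)^h$. The coefficient matrix of their monomial multiples of weight $\omega$ has rank $\Pi$. Choose a nonzero minor of this size. Its modulus is at most $(3(2h)^h\Pi)^\Pi$, so it has $O(h^2\Pi)$ prime factors. For any other odd prime $q$, the monomial $f_d^{\,h-d+1}$ lies in the ideal modulo $q$. This excludes the solution found in Step 2.

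Sum over $d\le h$ and use $\pi/\sqrt3<1.9$. For each even $h$ we obtain a set of $O(e^{1.9h})$ exceptional primes. If $2p-1=q+h$, where the prime $q>p$ is not exceptional for $h$, then $p$ is good.

\emph{Step 5: counting.} Put $H=\frac12\log X$. The exceptional pairs $(h,q)$ with $h\le H$ account for only $O(X^{0.95})$ integers $q+h$.

For odd $n\le X$ let $\varpi(n)$ be the number of odd primes in $[n-H,n]$. The prime number theorem gives $\sum\varpi(n)\sim X/4$. The two results quoted above give
\[
\sum\varpi(n)(\varpi(n)-1)\le(4+o(1))\frac X{\log^2X}\sum_{j\le H}(H+2-j)\mathfrak S(j)\le\Big(\frac12+o(1)\Big)X .
\]
By the Cauchy--Schwarz inequality, $\varpi(n)>0$ for at least
\[
(1+o(1))\frac{(X/4)^2}{3X/4}=\Big(\frac1{12}+o(1)\Big)X
\]
odd integers $n\le X$. For all but $o(X)$ of them, $p=(n+1)/2$ is good. Since $p\le(X+1)/2$, the lower density is at least $1/6$.
\end{proof}

\section{Conclusion}

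We have extended the lists of \cite{K1} to every order $N$ and every degree of singularity $p\ge2$, for solutions with one pole per period. A general solution satisfies exactly $\max(0,M-N-p)$ independent equations of the polynomial class. Its least order is $p-2+\lceil2\sqrt{p-1}\,\rceil$, and special solutions realize all smaller orders down to $p$. From the order $4p-2$ on, the equations with such solutions form an irreducible family of codimension $N-2$. In the lowest order we have found the exact number of solutions on every lattice for at least one sixth of all $p$.

We have not proved that the count in Theorem \ref{T7} holds for every $p$, and we do not claim that the bounds in section 5 are sharp. Solutions with several poles per period, including those of the first degree singularity, are not covered.

\end{document}
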